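\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Wb}{\mathbb{W}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fg}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}

\title{The paths of branching Brownian motion\\ in an arbitrary convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}
Let $A$ be any closed convex set of paths in $\Rb^d$. We show that the probability that a branching Brownian motion has a particle with path in $A$ at time $T$, and the number of such particles, are given by a variational problem for relative entropy, with an error of order $T^{1/3}$ in the exponent. The constant is absolute and the power $1/3$ cannot be lowered. For convex tubes with no regularity in time, we obtain a survival criterion on the scale $t^{1/3}$ and the almost sure growth rate on survival. The main step is a new inequality for Wiener measure: on a convex set, bounds on entropy along the filtration can be turned into almost sure bounds on the density process.

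\section{Introduction}

A Brownian path lies in a set $A$ with probability $\Wb(A)$. A branching Brownian motion (BBM) with branching rate $r$ makes about $e^{rT}$ attempts by time $T$. These attempts share their early history, so the mean number of successes $e^{rT}\Wb(A)$ may be huge while success is very unlikely. How likely is it that some particle has its path in $A$, and how many particles do?

After a linear rescaling of space and time the answer is known. Roughly, a path $\varphi$ is followed when its energy $\frac12\int_0^t|\varphi'|^2$ stays below $rt$ at all times, and the energy left over gives the number of particles; see Git \cite{git}, Harris and Roberts \cite{hr_scaled} and Berestycki et al.\ \cite{bbhhr}. Rescaling, however, erases every feature of $A$ of size $o(T)$. Harris and Roberts \cite{hr} posed the problem for unscaled sets, and solved it away from criticality for one-dimensional tubes whose centre and width are smooth and suitably slowly varying. They showed that their formula fails without such hypotheses, and left general sets open.

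They also found that near the frontier the outcome is decided on the scale $T^{1/3}$. This exponent goes back to Kesten's work on absorption \cite{kesten}. It has since appeared for curved barriers (Jaffuel \cite{jaffuel}, Roberts \cite{roberts}), for time-dependent variances (Fang and Zeitouni \cite{fz}, Maillard and Zeitouni \cite{mz}, Mallein \cite{mallein}) and in random environments (Lv and Hong \cite{lvhong}). Each of these results rests on estimates for a particular family of one-dimensional sets.

\vspace{3mm}

In this article we treat all closed convex sets of paths, in all dimensions. The rule is to replace the path $\varphi$ by a probability measure on $A$, and its energy by the relative entropy of that measure up to time $t$. We prove that this rule is correct up to an error of order $T^{1/3}$, uniformly in $A$ and $d$. Thus $1/3$ is the worst exponent that a convex constraint can produce. The constraint may be rough, may be unbounded, and may depend on the whole history of the path. For tubes we go on to prove the almost sure growth theorem of \cite{hr} in $\Rb^d$, assuming only that the cross-sections are closed and convex. We do not identify the coefficient of $T^{1/3}$, which several of the papers above compute in their own settings.

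The difficulty is that entropy is an average, whereas a second moment argument needs a change of measure that is bounded along every path. Theorem \ref{flat} passes from one to the other. Its proof uses a max-flow problem, as in Lyons's work on trees \cite{lyons}, and the convexity of the set of drifts that keep Brownian motion in $A$, an idea due to Borell \cite{borell00} (see also Lehec \cite{lehec}). Lemmas \ref{stable} and \ref{maxlem} are multi-time relatives of Chen's Gaussian convexity theorem \cite{chen} and of the concentration of information of Bobkov and Madiman \cite{bm}. We deduce the second from the first by Marton's conditioning argument \cite{marton}. The final coding step is in the spirit of Talagrand's lower bound for small ball probabilities \cite{talagrand}.

\section{Main results}

\subsection{Initial definitions}

We start with one particle at the origin of $\Rb^d$. Particles move as independent standard Brownian motions and split in two at rate $r>0$. Let $N(t)$ be the set of particles alive at time $t$, let $X_u$ be the ancestral path of $u$, and let $\Fg_t$ be the natural filtration.

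Let $\Cc_T$ be the space of continuous paths $[0,T]\to\Rb^d$ started at $0$, with the uniform norm, coordinate process $\xi$, filtration $\Gg_t$ and Wiener measure $\Wb$. For a measure $\mu$ we write $\mu[\cdot]$ for integration and $f^\mu_t$ for the density of $\mu$ with respect to $\Wb$ on $\Gg_t$. A \emph{law on $A$} is a probability measure with $\mu(A)=1$. Its entropy up to time $t$ is
\[H_t(\mu):=\mu[\log f^\mu_t],\]
or $+\infty$ if there is no density, and we put $H_{s,t}:=H_t-H_s$. For $A\subset\Cc_T$ and $a\geq0$ define
\begin{align*}
N_A&:=|\{u\in N(T):X_u\in A\}|,\\
S_T(A)&:=\sup_\mu\ \inf_{0\leq t\leq T}\big(rt-H_t(\mu)\big),\\
G_a(A)&:=\sup\big\{rT-H_T(\mu): H_t(\mu)\leq rt+a\ \ \forall t\leq T\big\},
\end{align*}
where both suprema are over laws on $A$. Throughout, $C$ denotes an absolute constant which may change from line to line.

\subsection{Convex sets of paths}

\begin{thm}\label{main}
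Let $A\subset\Cc_T$ be closed and convex with $\Wb(A)>0$. Then
\[S_T(A)-C\big(1+rT+|S_T(A)|\big)^{1/3}\ \leq\ \log\Pb(N_A\geq1)\ \leq\ S_T(A).\]
If $a\geq0$ and $G_a(A)>-\infty$, then with $E:=C(1+rT+a)^{1/3}$,
\[\Pb\big(N_A\geq e^{G_a(A)+a}\big)\leq e^{-a}\qquad\text{and}\qquad \Pb\big(N_A\geq e^{G_a(A)-E}\big)\geq e^{-a-E}.\]
\end{thm}

Examples \ref{sharp} and \ref{nonconvex} show that the exponent is optimal and that convexity cannot be dropped. The lower bounds come from the following result, which does not involve branching.

\begin{thm}\label{flat}
Let $A\subset\Cc_T$ be closed and convex, and let $h:[0,T]\to[0,\infty)$ be continuous and non-decreasing. Suppose that some law $\mu$ on $A$ has $H_t(\mu)\leq h(t)$ for all $t$. Then there is a law $\rho$ on $A$ such that, for every $t\leq T$,
\[f^\rho_t\leq\exp\big(h(t)+C(1+h(T))^{1/3}\big)\qquad\Wb\text{-almost surely.}\]
\end{thm}

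The quantity $S_T(A)$ also has a dual form, of the Parisi type familiar from hierarchical spin glasses \cite{bk}.

\begin{prop}\label{dual}
Given $0=t_0<\dots<t_n=T$ and $1=w_1\geq\dots\geq w_n>0$, set $\Psi_n=\ind_A$ and $\Psi_{i-1}=\Wb[\Psi_i^{1/w_i}|\Gg_{t_{i-1}}]^{w_i}$. If $\Wb(A)>0$ then
\[S_T(A)=\inf\Big\{r\sum_{i=1}^nw_i(t_i-t_{i-1})+\log\Psi_0\Big\},\]
where the infimum is over all $n$ and all such times and weights.
\end{prop}

\subsection{Convex tubes}

Let $(K_t)_{t\geq0}$ be any family of closed convex subsets of $\Rb^d$. Let $A_T\subset\Cc_T$ be the set of paths with $\xi_t\in K_t$ for all $t\leq T$, and define $A_\infty\subset C([0,\infty),\Rb^d)$ likewise. As in \cite{hr}, put
\[\hat N(t):=\{u\in N(t):X_u\in A_t\},\qquad\Upsilon:=\inf\{t:\hat N(t)=\emptyset\},\]
and call $\{\Upsilon=\infty\}$ \emph{survival}.

\begin{thm}\label{survival}
There is an absolute constant $C_0$ with the following property. If some law $\mu$ on $A_\infty$ has $H_t(\mu)\leq rt-C_0(rt)^{1/3}$ for all large $t$, then $\Pb(\Upsilon=\infty)>0$. Conversely, if $\Pb(\Upsilon=\infty)>0$, then some law $\mu$ on $A_\infty$ has $\sup_t(H_t(\mu)-rt)<\infty$.
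\end{thm}

Now set
\[S:=\sup_{\mu(A_\infty)=1}\ \liminf_{t\to\infty}\Big(r-\frac{H_t(\mu)}t\Big),\qquad G(T):=G_{\sqrt T}(A_T).\]

\begin{thm}\label{growth}
If $S<0$, then $\Upsilon<\infty$ almost surely. If $S>0$, then $\Pb(\Upsilon=\infty)>0$, we have $\liminf_{T\to\infty}G(T)/T\geq S$, and almost surely on survival
\[\frac{\log|\hat N(T)|}{G(T)}\longrightarrow1.\]
\end{thm}

\section{Examples}

\begin{ex}
Let $d=1$ and $K_t=[\varphi(t)-L(t),\varphi(t)+L(t)]$, where $(\varphi,L)$ satisfies the conditions of \cite{hr}. Put
\[I(t)=\int_0^t\Big(\frac{\varphi'^2}2+\frac{\pi^2}{8L^2}-\frac{L'}{2L}\Big)ds.\]
The estimates of \cite[Section 5]{hr} show that the law of the spine used there has $H_t\leq I(t)+o(t)$, and that $\Wb(A_t)\leq e^{-I(t)+o(t)}$. Every law on $A_t$ has $H_t\geq-\log\Wb(A_t)$. Hence $S$ is the constant of \cite{hr}, and $G(T)=rT-I(T)+o(T)$ when $S>0$. Theorem \ref{growth} applies equally to the rapidly oscillating and Brownian tubes of \cite[Section 7]{hr}.
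\end{ex}

\begin{ex}
In the plane the mean can give the wrong answer even for a very simple tube. Take $r=1/2$ and impose just two constraints, one on each coordinate:
\[\xi^{(1)}_T\geq\sqrt{9/10}\,T,\qquad\xi^{(2)}_{2T}\geq\sqrt2\,T.\]
Then $\Eb|\hat N(t)|\geq1$ for $t<T$, and $\Eb|\hat N(t)|\geq e^{T/20-o(T)}$ for $t\in[T,2T]$. On the other hand, \eqref{follmer} below gives $H_{s,t}(\mu)\geq|\mu[\xi_t-\xi_s]|^2/(2(t-s))$. Writing $\mu[\xi^{(2)}_T]=vT$, we get
\[\tfrac12H_T+\tfrac12H_{2T}\geq\tfrac T2\Big(\tfrac9{10}+v^2+\tfrac12(\sqrt2-v)_+^2\Big)\geq\tfrac34T+\tfrac1{30}T.\]
So $\Pb(\hat N(2T)\neq\emptyset)\leq e^{-T/30}$.
\end{ex}

\begin{ex}\label{sharp}
The exponent $1/3$ is optimal. This is a form of the slowdown found in \cite{fz}. Let $d=1$, $r=1/2$, $Y_t=\xi_t-t$, and
\[A=\Big\{Y_T\geq0,\ \int_0^TY_t\,dt\geq0\Big\}.\]
Let $\Qb$ be the law under which $Y$ is a Brownian motion, so that $\log f_t^\Qb=Y_t+t/2$. Condition $\Qb$ on the event that both $Y_T$ and $T^{-1}\int_0^TY_t\,dt$ lie in $[0,1]$. This event has probability of order $1/T$, and by Gaussian regression the conditional mean of $Y_t$ is bounded. Hence $S_T(A)\geq-C\log T$ for $T\geq2$.

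The martingale $\sum_ue^{X_u(t)-t}$ shows that some particle crosses the line $t+L$ with probability at most $e^{-L}$. The expected number of paths in $A$ that do not cross it is at most $\Qb(\max Y\leq L,\ \int_0^TY_t\,dt\geq0)$. On this event $Y$ spends at least half of its time in $[-L,L]$. By the occupation time lemma of \cite[Section 6]{hr} and Brownian scaling, this has probability at most $3e^{-T/(128L^2)}$. Taking $L=T^{1/3}$ gives $\Pb(N_A\geq1)\leq4e^{-T^{1/3}/128}$.
\end{ex}

\begin{ex}\label{nonconvex}
Let $d=1$ and $r=1/2$, and let $A\subset\Cc_{2T}$ be the union of the half-spaces $\{\xi_T\geq\sqrt{3/2}\,T\}$ and $\{\xi_{2T}-\xi_T\geq3T/2\}$. First moments at times $T$ and $2T$ give $\Pb(N_A\geq1)\leq2e^{-T/8}$. Brownian motions with the obvious drifts, conditioned to lie in these half-spaces, have entropies $\frac34(t\wedge T)+O(\sqrt T)$ and $\frac98(t-T)_++O(\sqrt T)$. Their equal mixture shows that $S_{2T}(A)\geq-O(\sqrt T)$. So without convexity the error can be linear in $T$.
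\end{ex}

\section{The entropy setup}

\subsection{Drifts}

We use F\"ollmer's theorem (see \cite[Section 2.2]{lehec}). If $H_T(\mu)<\infty$, there is a $\Gg_t$-adapted process $\beta$ such that $\xi_t-\int_0^t\beta_u\,du$ is a Brownian motion under $\mu$, and
\begin{equation}\label{follmer}
H_{s,t}(\mu)=\tfrac12\,\mu\Big[\int_s^t|\beta_u|^2du\Big].
\end{equation}
In particular $H_t(\mu)$ is continuous and non-decreasing in $t$, and
\begin{equation}\label{position}
\mu[|\xi_t|]\leq\sqrt{dt}+\sqrt{2tH_t(\mu)}.
\end{equation}

Fix a Brownian motion $B$. A \emph{drift} is a square-integrable process $b$ that is progressively measurable for the filtration of $B$. Its energy is $e_{s,t}(b):=\frac12\Eb\int_s^t|b_u|^2du$.

\begin{lem}\label{drift}
\emph{(a)} If $b$ is a drift, then the law $\lambda$ of $B+\int_0^\cdot b_u\,du$ has $H_{s,t}(\lambda)\leq e_{s,t}(b)$ for all $s\leq t$.

\emph{(b)} Suppose that $H_T(\mu)<\infty$, that $s<T$, and that $\xi|_{[s,T]}$ lies $\mu$-almost surely in a closed convex set $D\subset C([s,T],\Rb^d)$. Then there is a drift $b$, depending only on the increments of $B$ after time $s$, such that the path
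\[t\mapsto\mu[\xi_s]+B_t-B_s+\int_s^tb_u\,du\]
lies in $D$ almost surely, and $e_{t,t'}(b)\leq H_{t,t'}(\mu)$ for $s\leq t\leq t'\leq T$.
\end{lem}

\begin{proof}
(a) The entropy is finite by \cite[Proposition 1]{lehec}. By the innovation theorem, the process $\beta$ associated with $\lambda$ is the conditional expectation of $b_u$ given the path up to time $u$. Now use \eqref{follmer} and Jensen's inequality.

(b) Under $\mu$ write $\xi_t=\xi_s+B_t-B_s+\int_s^t\beta_u\,du$, and take conditional expectations given $(B_t-B_s)_{t\geq s}$. Increments of $B$ after time $u$ are independent of $\Gg_u$. So $\xi_s$ becomes its mean, and $\beta$ becomes an adapted process $b$ with no greater energy on any interval. The resulting path lies in $D$ because $D$ is a countable intersection of closed half-spaces.
\end{proof}

We also use the Pr\'ekopa theorem for Wiener measure \cite{borell74,fu}: if $F(z,y)\geq0$ is Borel and jointly log-concave, where $z$ ranges over a vector space and $y$ over $\Cc_T$, then $\int F(z,y)\,\Wb(dy)$ is log-concave in $z$.

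\subsection{Conditioning}

Write $\Ent$ for Shannon entropy. Let $(E_j)$ be a countable partition with $p_j=\mu(E_j)>0$, and let $\mu_j=\mu(\cdot\,|E_j)$. Then
\begin{equation}\label{cond}
H_t(\mu_j)=\mu_j[\log f^\mu_t]+R^j_t,
\end{equation}
where $R^j_t$ is the entropy of $\mu_j$ relative to $\mu$ on $\Gg_t$. This is non-decreasing in $t$ and lies in $[0,\log(1/p_j)]$. Consequently
\begin{equation}\label{mix}
H_t(\mu)\leq\sum_jp_jH_t(\mu_j)\leq H_t(\mu)+\Ent(p).
\end{equation}
Two other standard facts will be needed. First, $\mu[|\log f^\mu_t|]\leq H_t(\mu)+1$. Second, an integer-valued random variable $Z$ has $\Ent(Z)\leq C+\log(1+\Eb|Z|)$.

\subsection{First and second moments}

\begin{lem}\label{moments}
Let $A\subset\Cc_T$ be a Borel set.

\emph{(a)} If $k\geq1$ and $p:=\Pb(N_A\geq k)>0$, then there is a law $\mu$ on $A$ with $H_t(\mu)\leq rt+\log(1/p)$ for all $t$, and $H_T(\mu)\leq rT-\log(pk)$.

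\emph{(b)} If $\rho$ is a law on $A$ with $f^\rho_t\leq e^{g(t)}$ for all $t$, where $g$ is continuous, then
\[\Pb\Big(N_A\geq\tfrac12e^{rT-g(T)}\Big)\geq\frac14\Big(e^{g(T)-rT}+2r\int_0^Te^{g(t)-rt}dt\Big)^{-1}.\]

If particles are also killed at rate $\eps$, the same holds with $r-\eps$ in place of $r$ in \emph{(a)} and in the exponents in \emph{(b)}.
\end{lem}

\begin{proof}
(a) On $\{N_A\geq k\}$ choose one of the $N_A$ particles uniformly, and let $\mu$ be the conditional law of its path. For $F\in\Gg_t$, the many-to-one formula gives
\[p\mu(F)\leq\Pb(\exists v\in N(t):X_v\in F)\leq e^{rt}\Wb(F).\]
For $F\in\Gg_T$ it gives $p\mu(F)\leq k^{-1}e^{rT}\Wb(F)$. These bounds on the densities imply the claims.

(b) Let $Z=e^{-rT}\sum_{u\in N(T)}f^\rho_T(X_u)$, so that $Z\leq N_Ae^{g(T)-rT}$. The many-to-one and many-to-two formulas \cite{hr_few} give $\Eb Z=1$ and
\[\Eb Z^2=e^{-rT}\Wb[(f^\rho_T)^2]+2r\int_0^Te^{-rt}\Wb[(f^\rho_t)^2]\,dt.\]
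Since $\Wb[(f_t^\rho)^2]\leq e^{g(t)}$, the Paley--Zygmund inequality finishes the proof. Killing changes the exponents in these formulas as stated.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dual}]
Fix the times $t_i$. Replacing $\inf_t$ by $\min_{1\leq i\leq n}$ increases $S_T(A)$ by at most $r\max_i(t_i-t_{i-1})$. Since $H_t$ is convex in $\mu$, the minimax theorem gives
\[\sup_\mu\min_i\big(rt_i-H_{t_i}(\mu)\big)=\inf_\nu\sup_\mu\sum_i\nu_i\big(rt_i-H_{t_i}(\mu)\big).\]
Here $\mu$ ranges over laws on $A$ of finite entropy and $\nu$ over probability vectors, and by convexity in $\nu$ we may take $\nu_n>0$. With $w_i=\sum_{j\geq i}\nu_j$, the sum equals $\sum_iw_i\big(r(t_i-t_{i-1})-H_{t_{i-1},t_i}(\mu)\big)$. The chain rule for entropy and the Gibbs variational principle, applied backwards from $i=n$, show that the supremum of $-\sum_iw_iH_{t_{i-1},t_i}(\mu)$ is $\log\Psi_0$. Now let the mesh tend to zero.
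\end{proof}

\section{From entropy to a bounded measure change}\label{core}

In this section we prove Theorem \ref{flat} and deduce Theorem \ref{main}. Fix $A$, $h$ and $\mu$ as in Theorem \ref{flat}, and let $n=\lceil h(T)\rceil+2$. Choose $0=t_0<\dots<t_n=T$ with $h(t_i)-h(t_{i-1})\leq1$, and put $g^0=(h(t_1),\dots,h(t_n))$.

\subsection{A concave max-flow problem}

For $g\in\Rb^n$, let $e^{V(g)}$ be the largest total mass of a measure $\sigma\ll\Wb$ that is carried by $A$ and satisfies $f^\sigma_{t_i}\leq e^{g_i}$ for $1\leq i\leq n$.

\begin{lem}\label{concave}
The largest mass is attained, and there is a probability vector $\nu$ such that
\begin{equation}\label{super}
V(g)\leq V(g^0)+\nu\cdot(g-g^0)\qquad\forall g\in\Rb^n.
\end{equation}
\end{lem}

\begin{proof}
Define $v_n=e^{g_n}\ind_A$ and, for $1\leq i<n$,
\[v_i=\min\big(e^{g_i},\ \Wb[v_{i+1}|\Gg_{t_i}]\big).\]
The conditional expectation is defined for every path, by integrating over a Brownian continuation. Backward induction shows that every admissible $\sigma$ has $f^\sigma_{t_i}\leq v_i$, so its mass is at most $\Wb[v_1]$. Conversely, set
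\begin{equation}\label{explicit}
F_1=v_1,\qquad F_i=F_{i-1}\,v_i/\Wb[v_i|\Gg_{t_{i-1}}]\quad(\text{with }0/0=0).
\end{equation}
Then $(F_i)$ is a martingale with $F_i\leq v_i$, so the measure with density $F_n$ is admissible. Thus $V(g)=\log\Wb[v_1]$, which is finite because $\Wb(A)>0$.

The function $v_n$ is jointly log-concave in $g$ and the path. Minima preserve this property, and by Pr\'ekopa's theorem so does integration over the continuation. Hence $V$ is concave and has a supergradient $\nu$ at $g^0$. Since $V$ is non-decreasing in each coordinate and $V(g+(c,\dots,c))=V(g)+c$, this $\nu$ is a probability vector.
\end{proof}

Normalise the measure \eqref{explicit} for $g=g^0$, and call the result $\rho$. For $t\in(t_{i-1},t_i]$ we have $f^\rho_t\leq\exp(h(t)+1-V(g^0))$. It therefore suffices to prove that
\begin{equation}\label{goal}
V(g^0)\geq-Cn^{1/3}.
\end{equation}

\subsection{An optimal law and its fluctuations}

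Let
\[w(t):=\frac1n+\sum_{i:\,t_i\geq t}\nu_i.\]
This is a non-increasing, left-continuous step function with values in $[1/n,2]$. For a law $\lambda$ on $A$ of finite entropy put
\[J(\lambda):=\int_0^Tw(t)\,dH_t(\lambda)=\sum_i\nu_iH_{t_i}(\lambda)+\frac1nH_T(\lambda).\]

\begin{lem}\label{stable}
The functional $J$ has a minimiser $\pi$ such that, for every such $\lambda$ and all $s\leq t$,
\[\Big(\sqrt{H_{s,t}(\lambda)}-\sqrt{H_{s,t}(\pi)}\Big)^2\leq\frac{2\,(J(\lambda)-J(\pi))}{w(t)}.\]
\end{lem}

\begin{proof}
Give the drifts the Hilbert norm $\|b\|^2=\int_0^Tw(t)\,de_{0,t}(b)$. The drifts for which $B+\int_0^\cdot b\in A$ almost surely form a closed convex set, which is non-empty by Lemma \ref{drift}(b). Let $b^*$ be its element of least norm, and let $\pi$ be the law of $B+\int_0^\cdot b^*$.

Given $\lambda$, let $b$ be the drift supplied by Lemma \ref{drift}(b). Then
\[J(\lambda)\geq\|b\|^2\geq\|b^*\|^2+\|b-b^*\|^2.\]
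Lemma \ref{drift}(a) gives $J(\pi)\leq\|b^*\|^2$. So $\pi$ is a minimiser and $J(\pi)=\|b^*\|^2$. As $w>0$, it follows that $H_{s,t}(\pi)=e_{s,t}(b^*)$ for all $s\leq t$.

The function $u\mapsto H_u(\lambda)-e_{0,u}(b)$ is non-decreasing, and $w\geq w(t)$ on $[s,t]$. Writing $e=e_{s,t}(b)$, we obtain
\begin{align*}
J(\lambda)-J(\pi)&\geq\big(J(\lambda)-\|b\|^2\big)+\|b-b^*\|^2\\
&\geq w(t)\Big(H_{s,t}(\lambda)-e+\big(\sqrt e-\sqrt{H_{s,t}(\pi)}\big)^2\Big).
\end{align*}
Finally use $H_{s,t}(\lambda)-e\geq(\sqrt{H_{s,t}(\lambda)}-\sqrt e)^2$ and $x^2+y^2\geq\frac12(x+y)^2$.
\end{proof}

Put $\Delta:=J(\mu)-J(\pi)\geq0$. Since $H_{t_i}(\mu)\leq g^0_i$ and $H_T(\mu)\leq n$,
\begin{equation}\label{gain}
\sum_i\nu_iH_{t_i}(\pi)\leq\nu\cdot g^0+1-\Delta\qquad\text{and}\qquad H_T(\pi)\leq nJ(\mu)\leq2n^2.
\end{equation}
We now study the centred log-density
\[\eta_t:=\log f^\pi_t-H_t(\pi),\]
which has mean zero under $\pi$.

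\begin{lem}\label{maxlem}
Let $s_l\leq u_l$, for $1\leq l\leq m$, be times with $w(u_l)\geq\omega>0$ and $H_{s_l,u_l}(\pi)\leq\delta$. Then
\[\pi\Big[\max_l|\eta_{u_l}-\eta_{s_l}|\Big]\leq C\sqrt{\frac{\delta\log2m}\omega}+C\,\frac{\log2m}\omega.\]
\end{lem}

\begin{proof}
Partition path space according to the first index attaining the maximum and the sign of that increment. This gives at most $2m$ events $E_j$ of probabilities $p_j>0$. Let $\pi_j=\pi(\cdot\,|E_j)$ and $D_j=J(\pi_j)-J(\pi)\geq0$. By \eqref{mix}, $\sum_jp_jD_j\leq2\log2m$. If $(s,u)$ is the pair selected on $E_j$, then \eqref{cond} and Lemma \ref{stable} give
\begin{align*}
\big|\pi_j[\eta_u-\eta_s]\big|&\leq\big|H_{s,u}(\pi_j)-H_{s,u}(\pi)\big|+\log(1/p_j)\\
&\leq2\sqrt{2\delta D_j/\omega}+2D_j/\omega+\log(1/p_j).
\end{align*}
The left-hand side is the mean of the maximum under $\pi_j$. Average over $j$, and use Jensen's inequality and $\omega\leq2$.
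\end{proof}

\subsection{Coding the density process}

We approximate $\log f^\pi_{t_i}$ from above by a random vector of small Shannon entropy. The approximation is allowed to be coarser where $w$ is small.

For $k\geq0$ let
\[I_k=\{t\in(0,T]:2^{-k}<w(t)\leq2^{1-k}\}.\]
We keep only the non-empty $I_k$. There are at most $C\log n$ of them, each is an interval of the form $(s,u]$, and $\sum_{t_i\in I_k}\nu_i\leq2^{1-k}$. Let $\Gamma_k$ be the increment of $H_t(\pi)$ over $I_k$. Lemma \ref{stable} with $\lambda=\mu$ gives $\Gamma_k\leq2n+2^{k+2}\Delta$. Define
\[M_k:=\big\lceil(1+2^{-k}\Gamma_k)^{1/3}\big\rceil,\qquad L_k:=2^k(M_k+\log^2n).\]
Then
\begin{equation}\label{Mk}
M_k\leq C\big(1+(2^{-k}n)^{1/3}+\Delta^{1/3}\big).
\end{equation}
Cut $I_k$ into $M_k$ \emph{blocks}, over each of which $H_t(\pi)$ increases by $\delta_k=\Gamma_k/M_k$. For a block $Q=(s,u]$, let $Y_Q$ be the maximum of $|\eta_t-\eta_s|$ over $t=u$ and the times $t_i\in Q$.

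\begin{lem}\label{chain}
For each block $Q\subset I_k$ we have $\pi[Y_Q]\leq CL_k$.
\end{lem}

\begin{proof}
Let $P=\lceil\log_2n\rceil$. For $0\leq j\leq P$ take nested partitions of $[s,u]$ into $2^j$ intervals of equal $H(\pi)$-increment. Let $t^{(j)}$ be the last point of the $j$th partition that does not exceed $t$. Then
\[\eta_t-\eta_s=(\eta_{t^{(0)}}-\eta_s)+\sum_{j=1}^P(\eta_{t^{(j)}}-\eta_{t^{(j-1)}})+(\eta_t-\eta_{t^{(P)}}).\]
Apart from pairs of equal times, level $j\in\{0,\dots,P\}$ involves at most $2^j$ pairs, each with entropy increment at most $2^{-j}\delta_k$. The last term involves at most $n+1$ pairs, each with increment at most $\delta_k/n$. Apply Lemma \ref{maxlem} with $\omega=2^{-k}$ to each level and sum. This gives
\[\pi[Y_Q]\leq C\sqrt{2^k\delta_k}+C2^k\log^2n,\]
and $2^k\delta_k\leq4^kM_k^2$ by the definition of $M_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
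For each block $Q=(s,u]\subset I_k$ define the integers
\[Z_Q=\lceil\eta_s/L_k\rceil,\qquad Z'_Q=\lceil Y_Q/L_k\rceil,\]
and for $t_i\in Q$ set $\hat g_i=H_{t_i}(\pi)+L_k(Z_Q+Z'_Q)$. By construction and Lemma \ref{chain},
\[\hat g_i\geq\log f^\pi_{t_i}\qquad\text{and}\qquad\pi[\hat g_i]\leq H_{t_i}(\pi)+CL_k.\]
Together with \eqref{gain}, this gives
\begin{equation}\label{meang}
\nu\cdot(\pi[\hat g]-g^0)\leq1-\Delta+C\sum_k(M_k+\log^2n).
\end{equation}

Next we bound the Shannon entropy of $\hat g$. Each $Z'_Q$ has mean at most $C$. If $Q^-$ is the block preceding $Q$ in the same $I_k$, then $|Z_Q-Z_{Q^-}|\leq1+Y_{Q^-}/L_k$, which also has mean at most $C$. For the first block of $I_k$, \eqref{gain} gives $\pi[|Z_Q|]\leq Cn^2$. These integers determine $\hat g$, so
\begin{equation}\label{entg}
\Ent(\hat g)\leq C\sum_k(M_k+\log n).
\end{equation}

Let $g$ be a value taken by $\hat g$ with positive probability, and let $\sigma$ be the restriction of $\pi$ to $\{\hat g=g\}$. This event is contained in the $\Gg_{t_i}$-measurable event $\{f^\pi_{t_i}\leq e^{g_i}\}$. Therefore
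\[f^\sigma_{t_i}=f^\pi_{t_i}\,\pi(\hat g=g\,|\,\Gg_{t_i})\leq e^{g_i}\qquad\forall i.\]
So $\sigma$ is admissible for $g$, and by \eqref{super}
\[\log\pi(\hat g=g)\leq V(g)\leq V(g^0)+\nu\cdot(g-g^0).\]
Average this over the law of $\hat g$, and use \eqref{meang}, \eqref{entg} and \eqref{Mk}:
\[V(g^0)\geq\Delta-C\sum_k(M_k+\log^2n)\geq\Delta-C\big(n^{1/3}+\Delta^{1/3}\log n+\log^3n\big).\]
Since $\Delta-C\Delta^{1/3}\log n\geq-C(\log n)^{3/2}$, we have proved \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{moments}(a) with $k=1$ gives $\log\Pb(N_A\geq1)\leq S_T(A)$. Suppose now that $G_a(A)>-\infty$, and let $k=e^{G_a(A)+a}\geq1$. If $\Pb(N_A\geq k)>e^{-a}$, the same lemma produces a law that is admissible for $G_a(A)$ and has $rT-H_T>G_a(A)$. This is impossible.

For the lower bounds take an admissible $\mu$ with $rT-H_T(\mu)\geq G_a(A)-1$. Apply Theorem \ref{flat} with $h(t)=H_t(\mu)$, and then Lemma \ref{moments}(b). With $E'=C(1+rT+a)^{1/3}$ we get
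\[\Pb\Big(N_A\geq\tfrac12e^{G_a(A)-1-E'}\Big)\geq\frac{e^{-a-E'}}{4(1+2rT)}.\]
This is the last assertion, after enlarging the constant. Taking $a=|S_T(A)|+1$ gives the lower bound on $\Pb(N_A\geq1)$.
\end{proof}

\section{Survival in a convex tube}

To prove Theorem \ref{survival} we need a version of Theorem \ref{flat} on $[0,\infty)$. We apply that theorem on roughly dyadic intervals, and join the pieces by forcing the path through a small ball at each junction. In this section $c$, $c'$ and $C'$ are positive constants that may depend on $r$, $d$ and $a$.

\begin{prop}\label{infinite}
Let $\mu$ be a law on $A_\infty$ with $H_t(\mu)\leq rt+a$ for all $t$. Then there is a law $\rho$ on $A_\infty$ with
\[f^\rho_t\leq\exp\big(H_t(\mu)+C(rt)^{1/3}+C'\big)\qquad\forall t\geq0.\]
\end{prop}

\begin{proof}
\emph{The junctions.} Let $s_0=0$. For $k\geq1$ choose an integer $s_k\in(2^{k-1},2^k]$ with $H_{s_k-1,s_k}(\mu)\leq2r+a$; one exists by the pigeonhole principle. Put $x_k=\mu[\xi_{s_k}]$. We claim that for $k\geq1$, every unit vector $z$ and every $\Gg_{s_k-1}$-measurable $\zeta$,
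\begin{equation}\label{fat}
\mu\big[|z\cdot\xi_{s_k}-\zeta|\big]\geq c.
\end{equation}
Indeed, consider the law that follows $\mu$ until time $s_k-1$ and is Brownian afterwards. It gives probability at most $y$ to the event $\{|z\cdot\xi_{s_k}-\zeta|\leq y\}$, and the entropy of $\mu$ relative to it on $\Gg_{s_k}$ is at most $2r+a$. By the entropy inequality, $\mu$ gives this event probability at most $(2r+a+\log2)/\log(1/y)$. This is below $1/2$ for small $y$, which proves \eqref{fat}.

For $k\geq1$ let $Y=(\xi_{s_k}-x_k,\ \xi_{s_{k+1}}-x_{k+1})\in\Rb^{2d}$. By \eqref{fat} at both times and \eqref{position}, for $z,z'\in\Rb^d$,
\[\mu\big[|(z,z')\cdot Y|\big]\geq\max\big(c|z'|,\ c|z|-C'2^k|z'|\big)\geq c'2^{-k}|(z,z')|.\]
Consider the convex set of vectors $\mu[\theta Y]$, where $\theta$ is $\Gg_{s_{k+1}}$-measurable, $\mu[\theta]=0$ and $|\theta|\leq2^{-k}$. Taking $\theta$ to be $2^{-k-1}$ times the centred sign of $(z,z')\cdot Y$, we see that its support function is at least $c'4^{-k}/2$ in every unit direction. So it contains the closed ball of radius $\eps_k:=c'4^{-k}/4$ about $0$. Let $U_k$ be the closed ball of radius $\eps_k$ about $x_k$, and let $U_0=\{0\}$.

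\emph{Crossing from $U_k$ to $U_{k+1}$.} Fix $x\in U_k$. If $k=0$ let $\tilde\mu=\mu$. Otherwise choose $\theta$ as above with $\mu[\theta Y]=(x-x_k,0)$, and let $\tilde\mu=(1+\theta)\mu$. In both cases
\[\tilde\mu[\xi_{s_k}]=x,\qquad\tilde\mu[\xi_{s_{k+1}}]=x_{k+1},\qquad|H_t(\tilde\mu)-H_t(\mu)|\leq C'\quad\forall t\leq s_{k+1}.\]
The last bound holds because $1+\theta\in[\frac12,\frac32]$ and $2^{-k}\mu[|\log f^\mu_t|]\leq C'$.

Partition $\Rb^d$ into cubes of diameter $\eps_{k+1}$. Let $p_j$ be the $\tilde\mu$-probability that $\xi_{s_{k+1}}$ lies in the $j$th cube, and let $\tilde\mu_j$ be the corresponding conditioned law. By \eqref{position}, $\Ent(p)\leq C'(k+1)$. Apply Lemma \ref{drift}(b) to each $\tilde\mu_j$ on $[s_k,s_{k+1}]$, always with the same $B$. This gives a path that starts at $\tilde\mu_j[\xi_{s_k}]$, stays in the tube, and ends in the closure of the $j$th cube.

Now average these paths with the weights $p_j$. The average starts at $x$ and stays in the tube. It ends within $\eps_{k+1}$ of $\sum_jp_j\tilde\mu_j[\xi_{s_{k+1}}]=x_{k+1}$, and so in $U_{k+1}$. By convexity of energy and \eqref{mix}, its energy on $[s_k,t]$ is at most
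\[\sum_jp_jH_{s_k,t}(\tilde\mu_j)\leq h_k(t):=H_{s_k,t}(\mu)+C'(k+1).\]
By Lemma \ref{drift}(a) and Theorem \ref{flat}, there is a law $\rho^x_k$ on the paths that go from $x$ to $U_{k+1}$ inside the tube, whose density up to time $t$ is at most
\[\exp\big(H_{s_k,t}(\mu)+C(r2^k)^{1/3}+C'(k+1)\big).\]

\emph{Concatenation.} The law $\rho^x_k$ is given by \eqref{explicit}, with a grid that depends only on $h_k$, so it is measurable in $x$. Concatenating these kernels gives a law $\rho$ on $A_\infty$. For $t\in[s_k,s_{k+1}]$ the densities multiply, so
\[\log f^\rho_t\leq H_t(\mu)+C(r2^k)^{1/3}+C'(k+1)^2.\]
As $2^k\leq2t$ when $k\geq1$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{survival}]
Let $C_0$ exceed the constant $C$ of Proposition \ref{infinite} by $1$. We obtain a law $\rho$ on $A_\infty$ with $f^\rho_t\leq\exp(rt-(rt)^{1/3}+O(1))$. Lemma \ref{moments}(b) then bounds $\Pb(\hat N(T)\neq\emptyset)$ away from zero, uniformly in $T$.

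Conversely, on survival K\"onig's lemma provides an infinite line of descent inside the tube. Choose the leftmost one in the Ulam--Harris order. As in Lemma \ref{moments}(a), its conditional law $\mu$ has $f_t^\mu\leq e^{rt}/\Pb(\Upsilon=\infty)$.
\end{proof}

\section{Almost sure growth on survival}

We turn to Theorem \ref{growth}. The case $S<0$ and the positivity of $\Pb(\Upsilon=\infty)$ for $S>0$ follow from Theorem \ref{survival}. A law $\mu$ on $A_\infty$ with $\limsup_t H_t(\mu)/t<r$ is admissible for $G(T)$ when $T$ is large, which gives $\liminf G(T)/T\geq S$. From now on $S>0$, and we must show that $\log|\hat N(T)|=G(T)+o(T)$ almost surely on survival. In this section $C'$ depends only on $r$ and $d$.

\subsection{Showing that survival leaves room to spare}

Place Poisson marks of intensity $dt\otimes d\eps'$ on the branches of the tree. The \emph{$\eps$-process} is obtained by killing particles at the marks with $\eps'\leq\eps$. Let $\Omega_\eps$ be the event that it survives in the tube. These events increase as $\eps$ decreases, and $\Omega_0=\{\Upsilon=\infty\}$.

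\begin{lem}\label{logconc}
The function $\eps\mapsto\Pb(\Omega_\eps)$ is log-concave on $[0,\infty)$. Consequently $\Pb(\Omega_\eps)\uparrow\Pb(\Omega_0)$ as $\eps\downarrow0$.
\end{lem}

\begin{proof}
It is enough to prove log-concavity for survival up to a fixed time $T$. We use a splitting scheme, as Brascamp and Lieb \cite{bl} and Lions \cite{lions} did for parabolic equations.

Let $\tau=T/m$. Keep the tree and the marks, but on each interval $[j\tau,(j+1)\tau]$ give all descendants of a particle alive at time $j\tau$ the increments of its leftmost line of descent. Given the tree, each modified path has law $\Wb$. It converges uniformly to the original path as $m\to\infty$, since the number of altered intervals is at most the number of branchings. Approximating $\ind_{A_T}$ in $L^1(\Wb)$ by continuous functions, we see that the modified survival probability converges to the true one.

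The modified probability is $u_0$, where $u_m=\ind_{A_T}$ and $u_j=\Wb[\psi(u_{j+1})|\Gg_{j\tau}]$. Here $\psi$ is the time-$\tau$ flow of $\dot u=ru(1-u)-\eps u$, so that
\[\frac1{\psi(u)}=\frac{e^{-(r-\eps)\tau}}u+r\int_0^\tau e^{-(r-\eps)t}dt.\]
Sums of log-convex functions are log-convex. Hence $\psi(u_{j+1})$ is jointly log-concave in $\eps$ and the path whenever $u_{j+1}$ is, and by Pr\'ekopa's theorem so is $u_j$. This proves the first claim.

Fix $\eps_0\in(0,S)$. Proposition \ref{infinite} and Lemma \ref{moments}(b), with killing, give $\Pb(\Omega_{\eps_0})>0$. Now let $\lambda\downarrow0$ in
\[\Pb(\Omega_0)\geq\Pb(\Omega_{\lambda\eps_0})\geq\Pb(\Omega_0)^{1-\lambda}\Pb(\Omega_{\eps_0})^\lambda.\qedhere\]
\end{proof}

It therefore suffices to work on $\Omega_\eps$ for a fixed $\eps\in(0,S)$. Let $p(s,x)$ be the probability that the $\eps$-process started from one particle at $(s,x)$ survives in the tube. Put
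\[M(s):=\sum_{u\in\hat N(s)}p(s,X_u(s)).\]
The filtration $\Fg_s$ does not see the marks, so $\Pb(\Omega_\eps|\Fg_s)\leq e^{-\eps s}M(s)$. Hence $\Pb(\Omega_\eps,\ M(s)<e^{\eps s/2})\leq e^{-\eps s/2}$. Let
\[E_s:=\Big\{M(s)\geq e^{\eps s/2},\quad|N(s)|\leq e^{2rs},\quad\max_{u\in N(s)}|X_u(s)|\leq C's\Big\}.\]
By first moments and the Borel--Cantelli lemma, almost surely on $\Omega_\eps$ the event $E_s$ occurs for all large integers $s$.

\subsection{Steering towards the optimal law}

In a tube we may interpolate between two admissible paths with a weight that varies in time. This lets a surviving particle join the optimal strategy at little cost.

\begin{lem}\label{steer}
For each $\delta\in(0,1)$ there is $\kappa\in(0,1)$ such that the following holds for all large $n$, with $s=\lfloor\kappa n\rfloor$. Suppose that $|x|\leq C's$ and $p:=p(s,x)\geq e^{-2rs}$. Then, with probability at least $pe^{-\eps s/4}$, a particle at $(s,x)$ has at least $e^{G(n)-C'\delta n}$ descendants at time $n$ that have stayed in the tube.
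\end{lem}

\begin{proof}
By Lemma \ref{moments}(a) with killing and Lemma \ref{drift}(b), there is a path $Y_t=x+B_t-B_s+\int_s^tb_u\,du$ that stays in the tube on $[s,n]$, with energy
\[e(t):=e_{s,t}(b)\leq(r-\eps)(t-s)+\log(1/p).\]
Apply Lemma \ref{drift}(b) at time $s$ to a law that attains $G(n)$ to within $1$. This gives a second path $Y'$ in the tube, driven by the same $B$, with drift $b'$ and energy
\[e'(t)\leq rt+\sqrt n,\qquad e'(n)\leq rn-G(n)+1.\]
For large $n$ we have $\sqrt n\leq s$. Then $e(t)$ and $e'(t)$ are at most $C't$, and $|Y'_s|\leq C's$ by \eqref{position}. It follows that $\Eb|Y'_t-Y_t|^2\leq C't^2$.

Let $\theta\in(0,1)$ be chosen below, and set
\[\kappa=\delta e^{-1/\theta},\qquad\lambda(t)=\min\big(\theta\log(t/s),\ 1-\delta\big).\]
Then $\lambda$ is constant from a time $t_*\leq\delta n$ onwards. The path $(1-\lambda)Y+\lambda Y'$ starts at $x$, stays in the tube, and has drift
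\[(1-\lambda)b+\lambda b'+\dot\lambda\,(Y'-Y).\]
The last term vanishes after $t_*$, and has energy at most $C'\theta^2(t\wedge t_*)$ on $[s,t]$. By the Cauchy--Schwarz inequality, convexity and integration by parts, the total energy $e^*(t)$ on $[s,t]$ satisfies
\begin{align*}
e^*(t)&\leq\int_s^t(1-\lambda)\,de+\int_s^t\lambda\,de'+C'\theta(t\wedge t_*)\\
&\leq(1-\lambda(t))e(t)+\lambda(t)e'(t)+C'\theta(t\wedge t_*).
\end{align*}
Using $1-\lambda\geq\delta$ and $\lambda(t)s\leq\theta t$, we deduce that
\[e^*(t)-r(t-s)\leq\log(1/p)+\sqrt n-\delta\eps(t-s)+C'\theta t.\]
Choose $\theta$ so that $C'\theta\leq\delta\eps/8$. The right-hand side is then at most
\[a:=\log(1/p)+\sqrt n+\eps s/8.\]
At the final time $e^*(n)\leq e'(n)+C'\delta n$, so $r(n-s)-e^*(n)\geq G(n)-C'\delta n$.

By Lemma \ref{drift}(a), we may now apply Theorem \ref{main} on $[s,n]$ with this value of $a$. Its error term is $O(n^{1/3})$, and $\sqrt n+O(n^{1/3})\leq\eps s/8$ for large $n$. This gives the claim.
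\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
We first let time run through the integers. Theorem \ref{main} gives
\begin{equation}\label{up}
\Pb\big(\log|\hat N(n)|\geq G(n)+\sqrt n\big)\leq e^{-\sqrt n}.
\end{equation}
Fix $\delta$, and let $s=\lfloor\kappa n\rfloor$. On $E_s$, the particles with $p(s,X_u(s))<e^{-2rs}$ contribute at most $1$ to $M(s)$. Given $\Fg_s$, the other particles of $\hat N(s)$ make independent attempts, to each of which Lemma \ref{steer} applies. Hence
\begin{equation}\label{low}
\Pb\big(E_s,\ \log|\hat N(n)|<G(n)-C'\delta n\big)\leq\exp\big(1-e^{\eps s/4}\big).
\end{equation}
By the Borel--Cantelli lemma, and since $\delta$ is arbitrary, $\log|\hat N(n)|=G(n)+o(n)$ almost surely on $\Omega_\eps$.

It remains to fill in the times $T\in(n-1,n]$. Let $A^*_T\subset\Cc_n$ be the set of paths that respect the tube up to time $T$, and let $N^*(T)=N_{A^*_T}$. Family sizes over one unit of time have geometric tails. So almost surely, for all large $n$,
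\[|\hat N(T)|\leq N^*(T)\leq n^2|\hat N(T)|\qquad\forall T\in(n-1,n].\]
Extending laws by Brownian motion shows that $G_a(A^*_T)=G_a(A_T)+r(n-T)$. Both $N^*(T)$ and $G_a(A_T^*)$ are non-increasing in $T$.

The proofs of \eqref{up} and \eqref{low} apply to $A_T^*$, uniformly in $T$. We use $a=\sqrt{n-1}$ in the first and $a=\sqrt n$ in the second. Cut $(n-1,n]$ into $O(n)$ intervals on each of which both values of $G_a(A^*_T)$ vary by at most $1$. On one such interval we may make the thresholds constant, at a cost of $1$. The failure events are then monotone in $T$, so their union obeys the same probability bound. The extra factor $O(n)$ does not affect summability. Since
\[G_{\sqrt{n-1}}(A_T)\leq G(T)\leq G_{\sqrt n}(A_T),\]
we obtain $\log|\hat N(T)|=G(T)+o(T)$ almost surely on $\Omega_\eps$. By Lemma \ref{logconc}, the same holds almost surely on survival.
\end{proof}

\end{document}
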